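\documentclass[a4paper,reqno]{amsart}
\usepackage{amsmath,amssymb,amsthm}

\newtheorem{Lemma}{Lemma}
\newtheorem{Theorem}{THEOREM}
\newtheorem{proposition}{Proposition}
\theoremstyle{definition}
\newtheorem{definition}{DEFINITION}
\newtheorem{Remark}{Remark}
\numberwithin{equation}{section}

\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\PP}{\mathbb{P}}
\newcommand{\EE}{\mathbb{E}}
\newcommand{\W}{\mathcal{W}}
\newcommand{\B}{\mathcal{B}}
\newcommand{\up}{\uparrow}
\newcommand{\dn}{\downarrow}
\newcommand{\bra}{\langle}
\newcommand{\ket}{\rangle}
\newcommand{\eps}{\epsilon}
\DeclareMathOperator{\Tr}{Tr}

\begin{document}
\title[Long-Range Order for Local Pair Interactions]
{Superconducting Long-Range Order for Local Pair Interactions}
\author{Claude}
\date{Autonomous unpublished manuscript}

\begin{abstract}
We consider $N$ species of spin $1/2$ fermions on $\Z^3$ with a local pair
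potential $V$ whose Fourier transform is negative. On each site they are also
coupled, arbitrarily weakly, to a dispersionless band. No term of the
interaction moves a particle from one site to another. We prove that for large
but finite $N$ the exact Gibbs state has off-diagonal long-range order in the
thermodynamic limit whenever the linear operator of BCS theory has a negative
eigenvalue. Otherwise the order parameter tends to zero as $N\to\infty$. This
holds for every chemical potential and every strength of $V$. We also prove
long-range order for a single species, with attraction of any strength,
coupled to many localized orbitals. The proof rests on an exact identity,
which follows from the free equation of motion and the Pauli principle, for
moving a Cooper pair along an edge of the lattice.
\end{abstract}

\maketitle

\section{Introduction}

In the theory of Bardeen, Cooper and Schrieffer \cite{BCS}, superconductivity
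is signalled by a non-zero solution of the gap equation. Hainzl, Hamza,
Seiringer and Solovej \cite{HHSS} proved that, for a local pair potential $V$
and dispersion relation $\xi(p)=p^2-\mu$, such a solution exists precisely when
\begin{equation}\label{lin0}
K_{\beta,\mu}+V\,,\qquad K_{\beta,\mu}=\frac{\xi(p)}{\tanh(\beta\xi(p)/2)}\,,
\end{equation}
has a negative eigenvalue. This is a theorem about quasi-free states. The
property it is meant to predict is off-diagonal long-range order \cite{Yang} in
the Gibbs state of the many-body Hamiltonian. The review \cite{HS} describes the
latter problem as out of reach.

Superconducting order has been established in several other situations. The
reduced BCS Hamiltonian, in which pairs jump over arbitrary distances, is
solved by mean-field theory; see, e.g., \cite{BP,HP}. Koma \cite{Koma} treats a
short-range model at positive temperature by reflection positivity. He needs
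half filling, flux $\pi$ through every plaquette, and an interaction that moves
pairs between neighboring sites. Finally, Lieb's theorem \cite{Lieb} yields
ordered ground states of the attractive Hubbard model on bipartite lattices
with unequal sublattices \cite{SQ,GKY}. We also mention the proof of chiral
order in Euclidean lattice Gross-Neveu models with many flavors \cite{FG}.

A local potential does not move particles. If the hopping is switched off, the
phase of every site can be rotated separately and there is no order at any
temperature. All coherence between distant pairs therefore has to be
transmitted by the Fermi sea, through amplitudes whose signs oscillate.

In this paper we prove long-range order for an interaction of this kind, and we
show that its onset is governed by the linear criterion. We use the $N$-species
version of a local pair potential \cite{NS,VSR}, on the lattice $\Z^3$,
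together with an on-site coupling of strength $g>0$ to a dispersionless band.
Theorem~\ref{main} has the following consequence. {\it If \eqref{lin0} has a
negative eigenvalue, then for every $g>0$ and all sufficiently large $N$ the
Gibbs state has off-diagonal long-range order.} Here $N$ stays fixed while the
volume tends to infinity. The statement cannot follow from the convergence of
the free energy as $N\to\infty$, which holds equally in one and two dimensions.
We are not aware of a published proof of superconducting order at positive
temperature for an interaction that conserves the particle number on each site.

The proof has three parts. First we expand the Gibbs state in powers of the
interaction. Every term is the square of a determinant. This is a form of spin
reflection positivity \cite{Lieb}, familiar from Monte Carlo methods
\cite{RSL}. The determinants depend on the configuration in a non-local way, and
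we never estimate them individually. Instead we exhibit a local pattern, called
a {\it switch}, in which an annihilation operator can be moved along an edge
while the determinant changes by an explicit constant. Second, we show that
switches are abundant if pairing lowers the free energy in a box of fixed size.
The switches and this estimate are the new ingredients.

Third, we carry a pair over a long distance by flipping switches along a random
path, and bound the cost by a second moment. This step uses the unpredictable
paths of Benjamini, Pemantle and Peres \cite{BPP}. Averaging over such paths
appears in \cite{PS,AMMSS,GS}. It is combined with detours around defective
cells in the recent work on the dilute Bose gas \cite{OAI}, to which our third
step is closest in spirit.

\section{Model and Main Results}

Let $\Lambda=(\Z/L\Z)^3$, and write $v\sim x$ for nearest neighbors. For
$\mu\in\R$ put
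$$
(hu)(x)=(6-\mu)u(x)-\sum_{v\sim x}u(v)\,,\qquad
\xi(p)=\sum_{i=1}^3 2(1-\cos p_i)-\mu\,.
$$
From now on $K_{\beta,\mu}$ is defined by \eqref{lin0} with this $\xi$. We call
$V:\Z^3\to\R$ {\it attractive} if it is even and finitely supported, and either
$V=0$ or $\hat V(p)=\sum_xV(x)e^{-ipx}<0$ for all $p$.

\begin{definition}
Each site $x\in\Lambda$ carries mobile fermions $c_{xf\sigma}$, $1\le f\le N$,
and localized fermions $d_{xj\sigma}$, $1\le j\le M$, with spin
$\sigma\in\{\up,\dn\}$. Let
$$
\Phi_{xy}=\sum_f c_{yf\dn}c_{xf\up}\,,\qquad \Phi_x=\Phi_{xx}\,,\qquad
D_x=\sum_j d_{xj\dn}d_{xj\up}\,.
$$
For attractive $V$, $\nu\in\R$ and $g>0$, the Hamiltonian is
\begin{align}\nonumber
H={}&\sum_{x,y,f,\sigma}h(x,y)\,c^\dagger_{xf\sigma}c_{yf\sigma}
+\nu\sum_{x,j,\sigma}d^\dagger_{xj\sigma}d_{xj\sigma}\\
&+\frac2N\sum_{x,y}V(x-y)\,\Phi_{xy}^\dagger\Phi_{xy}
-\frac{2g}M\sum_x\big(\Phi_x^\dagger D_x+D_x^\dagger\Phi_x\big)\,.\label{ham}
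\end{align}
With $\bra\,\cdot\,\ket$ the Gibbs state on Fock space at temperature
$T=1/\beta$, the order parameter is
$$
\Omega=\frac1{N^2|\Lambda|^2}\sum_{x,y}\bra\Phi_x^\dagger\Phi_y\ket\,.
$$
\end{definition}

The Hamiltonian is translation invariant, has finite range and conserves the
particle number. The second line of \eqref{ham} commutes with the particle
number of every single site. For $N=1$ its first term is the pair potential
$2V$ between opposite spins, as in \cite{HHSS}. A lower bound on $\Omega$ that
is uniform in $L$ means that the two-particle density matrix has an eigenvalue
proportional to the volume.

Let $P_0$ be the indicator function of the origin, and let
$U_\beta=g^2\tanh(\beta\nu/2)/\nu$, with $U_\beta=g^2\beta/2$ if $\nu=0$. Our
main result is the following.

\begin{Theorem}\label{main}
Let $M=N$. Fix an attractive $V$, as well as $\mu,\nu\in\R$, $g>0$ and
$0<\beta<\infty$. The following are equivalent:
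\begin{itemize}
\item[(i)] $\limsup_{N\to\infty}\limsup_{L\to\infty}\Omega>0$.
\item[(ii)] There are $c>0$, $N_0$ and $L_0$ such that $\Omega\ge c$ for all
$N\ge N_0$ and all $L\ge L_0$.
\item[(iii)] The operator
\begin{equation}\label{lin}
K_{\beta,\mu}+V-U_\beta P_0
\end{equation}
on $\ell^2(\Z^3)$ has a negative eigenvalue.
\end{itemize}
\end{Theorem}

Condition (iii) defines a critical temperature, on which the localized band has
as little influence as we please.

\begin{Theorem}\label{tc}
For each $g\ge0$ there is $0\le T_c(g)<\infty$ such that \eqref{lin} has a
negative eigenvalue if and only if $T<T_c(g)$. As $g$ decreases to $0$, $T_c(g)$
decreases to the BCS critical temperature $T_c(0)$ of the potential $V$. If
$g>0$ and $0<\mu<12$, i.e., if there is a Fermi surface, then $T_c(g)>0$.
\end{Theorem}

The method does not require the mobile fermions to be close to a mean-field
state. In the next theorem they form an ordinary spin $1/2$ gas, for instance
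the attractive Hubbard model at any coupling and any chemical potential.

\begin{Theorem}\label{one}
Let $N=1$ and $\nu=0$. Fix an attractive $V$, as well as $\mu\in\R$ and $g>0$.
There is a $b_0$ with the following property. For each $b\ge b_0$ there are
$c>0$, $M_0$ and $L_0$ such that $\Omega\ge c$ at $\beta=bM$, for all
$M\ge M_0$ and $L\ge L_0$.
\end{Theorem}

\begin{Remark}
Our results do not settle the problem for the Fermi gas underlying \cite{HHSS}.
We work on a lattice, we need $g>0$, and either $N$ or $M$ has to be large, by
an amount that depends on the other parameters. For $T\ge T_c(g)$ we prove that
the order parameter vanishes as $N\to\infty$, and not that it vanishes for
finite $N$.
\end{Remark}

Sections~\ref{sexp}--\ref{slro} lead to a general criterion for long-range
order, Proposition~\ref{crit}, and to Theorem~\ref{one}. Theorems~\ref{main}
and~\ref{tc} are proved in Section~\ref{stc}.

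\section{A Positive Expansion of the Gibbs State}\label{sexp}

We treat two cases simultaneously:
$$
\text{(A)}\quad M=N,\ \ \beta=b\,;\qquad\qquad
\text{(B)}\quad N=1,\ \ \nu=0,\ \ \beta=bM\,.
$$
In both, $\beta N=bM$ and $\beta\nu=b\nu$. Unless stated otherwise, constants
$c,C>0$ may depend on $V,\mu,\nu,g,b$. They never depend on $M$ or $L$, which
are taken large after all other parameters have been fixed. Distances are
measured in the maximum norm.

Let $A(\tau)=e^{\tau H}Ae^{-\tau H}$ for $0\le\tau<\beta$, and let $\mathcal T$
denote time ordering with the usual fermionic sign. H\"older's inequality for
traces gives
\begin{equation}\label{hoelder}
|\bra\mathcal T A_1(\tau_1)\cdots A_n(\tau_n)\ket|\le\prod_i\|A_i\|\,.
\end{equation}

We write $\bra\,\cdot\,\ket_0$ for the time-ordered thermal expectation of $N$
species of free {\it spinless} fermions with one-particle Hamiltonian $h$. It is
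real, and inside it the fields $c_{xf}(\tau)$, $c^\dagger_{xf}(\tau)$
anticommute. At equal times, creation operators are ordered to the left. An {\it
insertion} $O$ is a real linear combination of products of such fields, possibly
integrated against real functions of time, each product having as many creation
as annihilation operators. We write $O_\sigma$ for the same expression in the
fields $c_{xf\sigma}$.

There is a translation invariant family $\mathcal U$ of real functions, with
supports of bounded diameter and boundedly many of them near any site, such that
\begin{equation}\label{sos}
-2V(x-y)=\sum_{u\in\mathcal U}u(x)u(y)\,.
\end{equation}
Indeed, for large $n$ the function $V_n(x)=-2V(x)/\prod_i(n-|x_i|)$, extended by
zero off the support of $V$, has a non-negative Fourier transform. The
restriction of the matrix $V_n(x-y)$ to a cube of side $n$ is therefore a sum of
terms $u(x)u(y)$. Summing over all such cubes gives \eqref{sos}.

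A {\it configuration} $\omega$ consists of the following data. Each item
contributes a factor to a measure $\lambda$ and to a product $X_\omega$ of
spinless fields.
\begin{itemize}
\item Finitely many {\it vertices} $(\tau,u,f,f')$. A vertex contributes
$d\tau/N$ to $\lambda$, and $\sum_xu(x)c^\dagger_{xf}(\tau)c_{xf'}(\tau)$ to
$X_\omega$.
\item For each localized orbital $(x,j)$, either the mark {\it blocked}, with
weight $2e^{-\beta\nu}$, or a {\it history}. A history is a $\beta$-periodic
function $n(\tau)\in\{0,1\}$ with finitely many jumps, each carrying a species
$f$. Its weight is $\exp(-2\nu\int_0^\beta n)$ times a factor $2g\,d\tau/M$ for
each jump. An upward jump contributes $c_{xf}(\tau)$ to $X_\omega$, and a
downward jump contributes $c^\dagger_{xf}(\tau)$.
\end{itemize}
The sign of $X_\omega$ will play no role. Let $t_x$ be the number of jumps at
$x$.

\begin{Lemma}\label{expansion}
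After multiplying $\lambda$ by a positive constant, we have for all insertions
$$
\bra\mathcal T\,O_\up O_\dn\ket=\int\bra X_\omega O\ket_0^2\,d\lambda(\omega)\,.
$$
\end{Lemma}

\begin{proof}
Use the Dyson series in the second line of \eqref{ham}, which converges
absolutely. By \eqref{sos}, the term containing $V$ equals
$-N^{-1}\sum_{u,f,f'}B_\up B_\dn$, with $B=\sum_xu(x)c_{xf}^\dagger c_{xf'}$.
This produces the vertices. In the trace over a localized orbital, the two
singly occupied states give the blocked orbitals, while the empty and the doubly
occupied state give the histories. Upward and downward jumps are equal in
number. We group them in pairs and use
$c^\dagger_\up c^\dagger_\dn c_\dn c_\up=(c^\dagger c)_\up(c^\dagger c)_\dn$
under time ordering. What remains is the free expectation of
$(X_\omega O)_\up(X_\omega O)_\dn$, which is $\bra X_\omega O\ket_0^2$.
\end{proof}

For $G\ge0$ we set
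$$
\W(G;O)=\int G(\omega)\,\bra X_\omega O\ket_0^2\,d\lambda(\omega)\,,\qquad
\PP(E)=\W(1_E;1)\,.
$$
Then $\PP$ is a probability measure. We call a family of events
$(E_x)_{x\in\Lambda}$ {\it $\eps$-rare} if
\begin{equation}\label{rare}
\PP\Big(\bigcap_{x\in S}E_x\Big)\le\eps^{|S|}\qquad\text{for all }
S\subset\Lambda\,.
\end{equation}
The sitewise union of an $\eps$-rare and an $\eps'$-rare family is
$(\eps+\eps')$-rare. If \eqref{rare} holds, with $\eps\le1$, for the sets $S$
whose points have mutual distances greater than $n$, then the family is
$\eps^{1/(2n+1)^3}$-rare.

We next rewrite the expansion. A history with exactly two jumps is specified by
the species and the times $\tau,\tau'\in[0,\beta)$ of its upward and its
downward jump. Its density with respect to $d\tau\,d\tau'$ is at least $2w$,
where $w=2g^2e^{-2b|\nu|}M^{-2}$. We split it into two alternatives: a {\it
line}, of density exactly $w$, and a history carrying the remaining density.
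Histories other than lines are called {\it regular}. A regular history with $n$
jumps has density between $c(2g/M)^n$ and $C(2g/M)^n$.

The two times of a line are integrated independently, so Parseval's identity
applies to each of them. A {\it slot} is a pair $a=(f,i)$, where $i$ is an
integer with $0\le i<\beta/b$. There are $M$ slots. Put
$$
c_{xa}(\varphi)=\int_0^b\varphi(\tau)\,c_{xf}(ib+\tau)\,d\tau\,,
$$
and similarly for $c^\dagger$. For each site choose a real orthonormal basis of
$L^2(0,b)$. A {\it label} is a pair $(a,\varphi)$ with $\varphi$ in this basis.
By Parseval's identity, Lemma~\ref{expansion} remains true if each end of each
line carries a label instead of a species and a time.

The square $\bra X_\omega O\ket_0^2$ is symmetric in the annihilation labels at
$x$, and vanishes if two of them coincide. The same holds for the creation
labels. Hence we record at $x$ only the number $s_x$ of blocked orbitals, the
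sets $\mathsf A_x$ and $\mathsf C_x$ of annihilation and creation labels, both
of size $k_x$, and the ordered list of the regular histories. Apart from the
weights of the latter, the site $x$ then contributes to $\lambda$ the factor
\begin{equation}\label{site}
\frac{M!\;k_x!}{s_x!\,(M-s_x-k_x)!}\,(2e^{-b\nu})^{s_x}\,w^{k_x}\,.
\end{equation}
To {\it add a line} at $x$ means to add one label to each of $\mathsf A_x$ and
$\mathsf C_x$, and to lower $s_x$ by one. This multiplies $\lambda$ by
\begin{equation}\label{add}
\kappa\,s_x(k_x+1)/M^2\,,\qquad \kappa=g^2e^{b\nu-2b|\nu|}\,.
\end{equation}
The joint law of the numbers $s_x,k_x,t_x$ does not depend on the bases. We may
therefore use different bases in different estimates of these numbers.

The following identity is the only way in which we make use of the hopping.

\begin{Lemma}\label{eom}
For $\varphi,\psi\in C_c^\infty(0,b)$ let $\tilde\varphi=(6-\mu)\varphi-\varphi'$
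and $\tilde\psi=(6-\mu)\psi+\psi'$. Let $a=(f,i)$, and let $X$ be a product of
fields that contains no $c^\dagger_{zf}(\tau)$ with
$\tau\in ib+\operatorname{supp}\varphi$. Then
$$
\bra c_{za}(\tilde\varphi)X\ket_0=\sum_{v\sim z}\bra c_{va}(\varphi)X\ket_0\,.
$$
Likewise, $c_{za}^\dagger(\tilde\psi)$ can be replaced by
$\sum_{v\sim z}c^\dagger_{va}(\psi)$ if $X$ contains no $c_{zf}(\tau)$ with
$\tau\in ib+\operatorname{supp}\psi$.
\end{Lemma}

\begin{proof}
The function $\tau\mapsto\bra c_{zf}(\tau)X\ket_0$ jumps only at the times of
the operators $c^\dagger_{zf}$ in $X$. Elsewhere
$\partial_\tau c_{zf}=-(6-\mu)c_{zf}+\sum_{v\sim z}c_{vf}$. Integrate by parts.
For creation operators the derivative has the opposite sign.
\end{proof}

We now give a method for bounding the probability that certain labels are
missing. A {\it window} is an interval $I\subset(0,b)$ of length $\delta$. With
it we associate a smooth $\varphi\ge0$ of integral one, supported inside the
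middle third of $I$ and obtained from a fixed function by scaling and
translation, and the function
$$
\psi(\tau)=\varphi(\tau+\delta/3)-\varphi(\tau-\delta/3)\,.
$$
If the fields did not depend on time, we would have
$\mathcal T\,c(\varphi)c^\dagger(\psi)=cc^\dagger+c^\dagger c=1$.

The {\it star} of $z$ consists of $z$ and its six neighbors. A {\it unit} at $z$
is a product of at most six factors
$$
\Big(\sum_{v\in A}c_{va}(\varphi)\Big)\Big(\sum_{v\in A'}c^\dagger_{va}(\psi)\Big)\,,
\qquad |A\cap A'|=1\,,
$$
with a common window. Here $A$ and $A'$ are subsets of the star, and factors with
the same slot must involve disjoint sets of sites. Fix an integer $r$ that
exceeds by $5$ the range of $V$ and the diameters of the supports in
$\mathcal U$. {\it Near} $z$ means within distance $r$ of $z$, and {\it far} means
the opposite.

\begin{Lemma}\label{insert}
Suppose that for each $z$ we are given an event $E_z$ depending on $\omega$ near
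$z$, a subset $\mathcal D$ of the star of $z$, units $Y_1,\dots,Y_n$ at $z$, and
products $Y_1',\dots,Y'_n$. Each $Y_i'$ consists of one annihilation and one
creation operator at every site of $\mathcal D$. Their time functions are among
the $\varphi,\psi,\tilde\varphi,\tilde\psi$ of a window, and are multiples of
basis functions. Assume:
\begin{itemize}
\item[(a)] For each $\omega\in E_z$, at least $n/5$ indices $i$ are declared
{\rm usable}, and for these $\bra X_\omega OY_i'\ket_0=\bra X_\omega OY_i\ket_0$
for all insertions $O$ far from $z$.
\item[(b)] Adding to $\omega$ the lines described by $Y'_i$ is at most
$p$-to-one, as a map on the usable pairs $(\omega,i)$ for which these
expectations do not all vanish. The number $p$ may depend on the $k_v(\omega)$.
\end{itemize}
Then, for sets $S$ with mutual distances greater than $2r$,
$$
\PP\Big(\bigcap_{z\in S}E_z\Big)\le(\eps+C\delta)^{|S|}\,,\qquad
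\eps=\frac{C_\delta}n\,\sup_z\,\sup_{E_z}\;p\prod_{v\in\mathcal D}
\frac{M^2}{\kappa\,s_v(k_v+1)}\,.
$$
Here $C$ depends only on $V,\mu,g$, and $C_\delta$ only on $\delta,\mu$.
\end{Lemma}

\begin{proof}
Let $G\ge0$ and $O$ be located far from $z$. For $\omega\in E_z$ and usable $i$,
$$
\bra X_\omega O\ket_0^2\le2\bra X_\omega OY_i'\ket_0^2
+2\bra X_\omega O(1-Y_i)\ket_0^2\,.
$$
We average over the usable $i$ and integrate. Unless it vanishes, $X_\omega Y_i'$
equals $X_{\omega'}$ up to a sign and a product of $L^2$-norms, where $\omega'$
is obtained from $\omega$ by adding lines. By \eqref{add} and (b),
$$
\W(1_{E_z}G;O)\le\eps\,\W(G;O)+10\max_i\W\big(G;O(1-Y_i)\big)\,.
$$
Apply this successively at all $z\in S$. It remains to show that, for
$S'\subset S$ and units $Y^z$ at $z$,
\begin{equation}\label{short}
\W\Big(1;\prod_{z\in S'}(1-Y^z)\Big)
=\Big\bra\mathcal T\prod_{z\in S'}(1-Y^z_\up)(1-Y^z_\dn)\Big\ket
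\le(C\delta)^{|S'|}\,.
\end{equation}
The equality is Lemma~\ref{expansion}.

Consider one of $Y_\up^z$, $Y_\dn^z$ and $Y_\up^zY_\dn^z$, and fix the times of
its fields. Order the fields belonging to one interval $ib+I$ so that
$\tau_1>\tau_2>\dots$. Inside the time-ordered product,
$$
A_1(\tau_1)A_2(\tau_2)=(A_1A_2)(\tau_2)
+\int_{\tau_2}^{\tau_1}[H,A_1](\tau)\,A_2(\tau_2)\,d\tau\,.
$$
No further jump terms occur, because the operators coming from other points of
$S'$ act on other sites. Repeating this, we move all the fields to the left
endpoint of the interval. Each mobile fermion mode occurs in terms of $H$ whose
norms add up to at most a constant. Hence $\|[H,A]\|\le C$ for all the products
$A$ that arise, and these commutators are supported near $z$.

After integration over the times, the term without commutators is a product of
anticommutators, and equals $1$. Since $\|\varphi\|_1=1$ and $\|\psi\|_1=2$, the
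other terms are integrals of time-ordered products with total norm at most
$C\delta$. In $(1-Y^z_\up)(1-Y^z_\dn)$ the four terms equal to $1$ cancel. We do
this for each $z\in S'$ in turn, and \eqref{hoelder} gives \eqref{short}.
\end{proof}

\section{Switches}\label{ssw}

Orient every edge $e=(z,z')$ in the positive coordinate direction. The star of
$e$ is the star of $z$. For small $\delta$ we can assign a window $I_e$ to each
edge, from a bounded collection of disjoint windows, so that distinct edges with
intersecting stars receive different windows. Let $I_e'$ be the middle third of
$I_e$, and let $\varphi_e,\psi_e$ be the associated functions.

We choose the basis at $z$ so that it contains multiples of $\tilde\varphi_e$
and $\tilde\psi_e$, and the basis at each $v\sim z$ so that it contains
multiples of $\varphi_e$ and $\psi_e$. The functions prescribed in this way at a
given site have disjoint supports. We complete the bases so that each element is
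supported in some $I'_e$, in some $I_e\setminus I'_e$, or outside all windows.
In labels we omit the normalization.

\begin{definition}
A slot $a=(f,i)$ is a {\it switch} on $e=(z,z')$ if
\begin{itemize}
\item $(a,\varphi_e)\in\mathsf A_v$ for the five neighbors $v\ne z'$ of $z$;
\item $X_\omega$ contains no $c^\dagger_{zf}(\tau)$ with $\tau\in ib+I_e'$;
\item exactly one of $(a,\tilde\varphi_e)\in\mathsf A_z$ and
$(a,\varphi_e)\in\mathsf A_{z'}$ holds.
\end{itemize}
Accordingly, the switch {\it points} to $z$ or to $z'$. Let $n_e$ be the number
of switches on $e$, and $J_e$ the number of those pointing to $z'$.
\end{definition}

Since $c_{va}(\varphi_e)^2=0$, Lemma~\ref{eom} shows that for a switch
\begin{equation}\label{flip}
c_{za}(\tilde\varphi_e)\prod_{v\sim z,\,v\ne z'}c_{va}(\varphi_e)
=c_{z'a}(\varphi_e)\prod_{v\sim z,\,v\ne z'}c_{va}(\varphi_e)
\end{equation}
inside $\bra X_\omega\ket_0$. Thus flipping a switch from $z$ to $z'$ multiplies
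$\bra X_\omega\ket_0^2$ by the constant
$\vartheta=\|\tilde\varphi_e\|_2^2/\|\varphi_e\|_2^2>0$, whatever the rest of
the configuration may be.

We now show that there are many switches if there are many jumps. Let
$Q_x=x+\{0,\dots,R-1\}^3$. For $\eps_0>0$ consider the hypothesis
\begin{equation}\label{hyp}
\begin{gathered}
\text{there is an $R$ such that, for all large $M$ and $L$,}\\
\text{the events }\Big\{\sum_{v\in Q_x}t_v<M\Big\}\text{ are $\eps_0$-rare.}
\end{gathered}
\end{equation}

\begin{proposition}\label{many}
Assume \eqref{hyp}, and let $m\ge1$. There are $\delta,\eta>0$ such that, for
large $M$ and $L$, the events
$$
\{k_x<\eta M\}\cup\bigcup_{e\ni x}\{\min(J_e,n_e-J_e)<m\}
$$
are $30\eps_0$-rare.
\end{proposition}

\begin{proof}
We say that a family is {\it rare for small $\eta$} if, for every $\eps>0$, it is
$\eps$-rare when $\eta$ is small enough and then $M$ and $L$ are large enough.
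Events indexed by edges count as three families.

{\it Step 1. The events $\{s_x<\eta_1M\}$ are rare for small $\eta_1$.}
The probability of $s=(s_x)$ is proportional to
$Z(s)\prod_x\binom M{s_x}(2e^{-b\nu})^{s_x}$. Here $Z(s)$ is the partition
function with $M-s_x$ localized orbitals at $x$, each restricted to be empty or
doubly occupied. The coupling of one orbital has norm at most $4gN/M=4gb/\beta$.
Removing an orbital therefore changes $Z(s)$ by a bounded factor. If
$s_x<\eta_1M$ on $S$, it follows that $\PP(s)\le(C\eta_1)^{|S|}\PP(s+1_S)$. Now
sum over $s$.

{\it Step 2.} Call a slot $(f,i)$ {\it quiet} for $e=(z,z')$ if $X_\omega$
contains no field of species $f$ at $z$ with time in $ib+I_e$. {\it The events
that fewer than $M/2$ slots are quiet for $e$ are rare for small $\delta$.}

On such an event, the number $\mathcal N_e$ of jumps at $z$ and vertices with
$u(z)\ne0$, with times in $\bigcup_i(ib+I_e)$, is at least $M/4$. By our choice
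of bases, this number can be computed in the original representation by times.
For edges that are far apart, the Dyson series shows that
$\EE\prod_e\mathcal N_e$ is the expectation of a time-ordered product. Its
factors are the corresponding parts of the interaction, with the sign reversed,
integrated over these intervals. Each part has norm at most $CN$, and the
intervals have total length $\delta M/N$. By \eqref{hoelder},
$\EE\prod_e\mathcal N_e\le\prod_e(C\delta M)$. Markov's inequality gives the
claim.

{\it Step 3. Given $\eta>0$, the events $\{t_x\ge\eta M,\ k_x<\eta'M\}$ are rare
for small $\eta'$.}

By Step 1 we may add the condition $s_x\ge\eta_1M$. Call the resulting event
$E_x$, and let $F_x=\{s_x\ge\eta_1M,\ k_x<\eta'M\}$. If $\eta'\le\eta/4$, then
on $E_x$ the regular histories at $x$ contain at least $\eta M/4$ occupied
intervals, each bounded by two jumps. Erasing one of them leaves a history,
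which we regard as regular, and the density before erasure is at most $CM^{-2}$
times the density after it. The interval could have belonged to at most $M$
orbitals. Hence, for $G\ge0$ not depending on the orbitals at $x$,
$$
\W(1_{E_x}G;1)\le\frac{C}{\eta M^2}\sum_{f,f'}\iint
\W\big(1_{F_x}G;\,c^\dagger_{xf'}(\tau')c_{xf}(\tau)\big)\,d\tau\,d\tau'\,.
$$
By Parseval's identity, the sum and the integrals form a sum over pairs of
labels. We add these labels as a line. This map is $(k_x+1)^2$-to-one, so by
\eqref{add} the right side is at most
$C(\eta'+1/M)(\eta\eta_1)^{-1}\W(G;1)$. Iterate over the sites.

{\it Step 4. Given $\eta>0$, the events
$\{\max(k_z,k_{z'})\ge\eta M,\ \min(k_z,k_{z'})<\eta'M\}$, for $e=(z,z')$, are
rare for small $\eta'$.}

By Steps 1 and 2 we may add the conditions that $s_z,s_{z'}\ge\eta_1M$ and that
at least $M/2$ slots are quiet. We apply Lemma~\ref{insert} with
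$\mathcal D=\{z,z'\}$ and the $M(M-1)$ products
$$
Y'_{a,a'}=c_{z'a}(\varphi_e)\,c^\dagger_{za}(\tilde\psi_e)\;
c_{za'}(\tilde\varphi_e)\,c^\dagger_{z'a'}(\psi_e)\,,\qquad a\ne a'\,.
$$
A pair is usable if both slots are quiet. In that case Lemma~\ref{eom}, applied
to the two fields at $z$, turns $Y'_{a,a'}$ into a unit. The pair $(a,a')$ can
be read off from the two labels added at either site, so we may take
$p=(\min(k_z,k_{z'})+1)^2$. The number $\eps$ in Lemma~\ref{insert} is at most
$CC_\delta(\eta'+1/M)/(\eta\eta_1^2)$. We choose first $\eta_1$ and $\delta$,
then $\eta'$. The events of this step do not depend on the bases, so this choice
of $\delta$ need not be kept.

{\it Step 5. Given $\eta>0$ and $m$, the events that $k_v\ge\eta M$ on the star
of $e$ while $\min(J_e,n_e-J_e)<m$ are rare for small $\delta$.}

Again we may assume that $s_v\ge\eta_1M$ on the star and that at least $M/2$
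slots are quiet. The quiet slots will be the usable indices. For the event
$J_e<m$ we apply Lemma~\ref{insert} with the $M$ products
$$
Y_a'=Y_a=\prod_{v\sim z}c_{va}(\varphi_e)c^\dagger_{va}(\psi_e)\,.
$$
After the lines are added, $a$ is a switch pointing to $z'$. There are at most
$m$ such switches, since no other slot has changed. Hence we may take $p=m$.

For the event $n_e-J_e<m$ we keep $Y_a$ and take
$$
Y'_a=c_{za}(\tilde\varphi_e)c^\dagger_{za}(\tilde\psi_e)
\prod_{v\sim z,\,v\ne z'}c_{va}(\varphi_e)c^\dagger_{va}(\psi_e)\,.
$$
Let $a$ be quiet. As $\tilde\psi_e$ vanishes on $I'_e$, Eq.~\eqref{flip} replaces
$c_{za}(\tilde\varphi_e)$ by $c_{z'a}(\varphi_e)$. After that there is no
annihilation operator of this slot left at $z$ in the window. The analogue of
\eqref{flip} for creation operators then replaces $c^\dagger_{za}(\tilde\psi_e)$
by $c^\dagger_{z'a}(\psi_e)$. This proves (a). If $(a,\varphi_e)$ was already in
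$\mathsf A_{z'}$, the expectations vanish. Otherwise $a$ becomes a switch
pointing to $z$, and again $p=m$. In both cases
$\eps\le C_\delta\,m(\kappa\eta\eta_1)^{-6}/M$, which tends to zero as
$M\to\infty$.

To conclude, suppose that $\sum_{v\in Q_x}t_v\ge M$. Then some $v\in Q_x$ has
$t_v\ge M/R^3$. We apply Step 3 at $v$, and then Step 4 along a path of at most
$3R$ edges from $v$ to $x$, with successively smaller constants. This gives
$k_x\ge\eta M$ for some $\eta>0$, outside a number of exceptional families that
depends only on $R$. Each of them can be made as rare as we wish. Thus the
events $\{k_x<\eta M\}$ are $1.1\,\eps_0$-rare for suitable $\eta$. The stars of
the edges containing $x$ cover at most $25$ sites, and Step 5 completes the
proof.
\end{proof}

\section{Long-Range Order}\label{slro}

The aim of this section is the following criterion.

\begin{proposition}\label{crit}
There is an absolute constant $\eps_0>0$ such that, in either of the cases {\rm
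(A)} and {\rm (B)}, hypothesis \eqref{hyp} implies $\Omega\ge c>0$ for all large
$M$ and $L$.
\end{proposition}

We begin with two geometric lemmas. Paths are nearest-neighbor paths, and
$|\pi\cap\pi'|$ is the number of common sites. Distinct sites $x,y$ are fixed.

\begin{Lemma}\label{paths}
There is an absolute constant $a_0>0$ and, for large $L$, a random path $\pi$
from $y$ to $x$ with the following property. If $\pi'$ is an independent copy and
$\mathsf k\ge0$ is a function on $\Lambda$ with $\|\mathsf k\|_1\le a_0$, then
$$
\mathsf E\exp\Big(\sum_{v\in\pi,\,v'\in\pi'}\mathsf k(v-v')\Big)\le2\,.
$$
\end{Lemma}

\begin{proof}
By \cite{BPP} there is a process on $\Z$, starting at $0$ and with steps $\pm1$,
whose conditional probability, given the past, of being at any prescribed point
$k$ steps later is at most $Ck^{-3/4}$. Let $\mathsf S$ consist of two
independent copies. For $\mathsf S$ the bound is $Ck^{-3/2}$, which is summable.
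By \cite[Lemma~3.1]{BPP}, the number of times at which $\mathsf S$ agrees with a
given sequence has an exponential tail, uniformly in the sequence.

By symmetry let $y=0$ and $x=(n,x_2,x_3)$ with $|x_i|\le n\le L/2$. Let $\pi$
join the consecutive points
$$
\big(j,\lfloor jx_2/n\rfloor,\lfloor jx_3/n\rfloor\big)
+\big(0,\mathsf S(\min(j,n-j))\big)\,,\qquad 0\le j\le n\,,
$$
by shortest paths. Then $|\pi\cap\pi'|$ is at most a constant times the number of
$j$ with $|\mathsf S(j)-\mathsf S'(j)|\le C$. It has a uniform exponential tail,
so $\mathsf E\,e^{a_0|\pi\cap\pi'|}\le2$ for small $a_0$. Finally, with
$F_j=\mathsf E\,1_\pi^{\otimes j}\in\ell^2(\Lambda^j)$, Young's inequality gives
$$
\mathsf E\bra1_\pi,\mathsf k*1_{\pi'}\ket^j
=\bra F_j,\mathsf k^{\otimes j}*F_j\ket\le a_0^j\|F_j\|_2^2
=a_0^j\,\mathsf E|\pi\cap\pi'|^j\,.
$$
Divide by $j!$ and sum over $j$.
\end{proof}

Let $\B\subset\Lambda$. Its {\it clusters} are its components with respect to
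steps of length $1$ in the maximum norm. Let $\B^\pi$ be the union of the
clusters that meet $\pi$. We call $\B$ {\it passable} if all clusters of its
periodic lift to $\Z^3$ are finite, and the lifts of $x$ and $y$ lie in the
infinite nearest-neighbor component of the complement of each cluster. Subsets
of passable sets are passable.

\begin{Lemma}\label{detour}
If $\B$ is passable, there is a self-avoiding path $\gamma(\pi,\B)$ from $y$ to
$x$ that avoids $\B$ and depends only on $\pi$ and $\B^\pi$. Each of its sites
lies on $\pi$ or at distance $1$ from $\B^\pi$.
\end{Lemma}

\begin{proof}
We work in $\Z^3$. For a finite cluster $\mathcal C$, the sites at distance $1$
from $\mathcal C$ that can be joined to infinity off $\mathcal C$ form a
nearest-neighbor connected set. This is a theorem of Kesten; see \cite{Timar}.
This set is disjoint from $\B$. Follow $\pi$ until it is about to enter a
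cluster $\mathcal C$. The current site belongs to the set just described, and so
does the site following the last visit of $\pi$ to $\mathcal C$. Join these two
sites within that set, and continue along $\pi$ in the same way. After
projection to $\Lambda$, this shows that $y$ and $x$ are connected within the set
of sites outside $\B^\pi$ that lie on $\pi$ or at distance $1$ from $\B^\pi$.
The latter set avoids $\B$. Take the first self-avoiding path from $y$ to $x$ in
it, in some fixed ordering.
\end{proof}

\begin{proof}[Proof of Proposition~\ref{crit}]
Fix an integer $m\ge\max(54,4/a_0)$. Let $\B_j$ be the set of endpoints of the
edges with $\min(J_e,n_e-J_e)<m+j$. We apply Proposition~\ref{many} with $m+2$ in
place of $m$. With $\eps=30\eps_0$ and $\mathcal K=\{k_x,k_y\ge\eta M\}$, it gives
\begin{equation}\label{peierls}
\PP(S\subset\B_2)\le\eps^{|S|}\,,\qquad\PP(\mathcal K)\ge1-2\eps\,.
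\end{equation}

{\it Step 1. Configurations with charges.} We enlarge the configuration space by
allowing $|\mathsf A_v|$ to differ from $k_v=|\mathsf C_v|$, and define $\lambda$
by the same formulas, including \eqref{site}. Let
$q_v=|\mathsf A_v|-|\mathsf C_v|$. The measure $\bra X_\omega\ket_0^2\,d\lambda$
restricted to $q=0$ is $\PP$. Let $\PP_\pm$ be its restrictions to
$q=\pm(1_x-1_y)$. They are not normalized. By Lemma~\ref{expansion} and
Parseval's identity,
$$
\mathcal G(x,y):=\iint\bra\mathcal T\,\Phi_y^\dagger(\tau')\Phi_x(\tau)\ket\,
d\tau\,d\tau'
=\sum_{(a,\varphi),\,(a',\psi)}\W\big(1;c^\dagger_{ya'}(\psi)c_{xa}(\varphi)\big)\,,
$$
where the sum runs over all labels at $x$ and at $y$. If $s_y\ge1$, add these
labels to $\mathsf A_x$ and $\mathsf C_y$, and lower $s_y$ by one. Each
configuration with $q=1_x-1_y$ arises in $(k_x+1)k_y$ ways, and $\lambda$ has
been multiplied by $\kappa(s_y+1)k_y/M^2$, all in terms of the new
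configuration. Since $s_y+1\le M$, we find
$\mathcal G(x,y)\ge\kappa^{-1}\eta M^2\,\PP_+(\mathcal K)$. Exchanging $x$ and
$y$, we conclude that
\begin{equation}\label{gxy}
\mathcal G(x,y)+\mathcal G(y,x)\ge2\kappa^{-1}\eta M^2
\sqrt{\PP_+(\mathcal K)\,\PP_-(\mathcal K)}\,.
\end{equation}

Call two configurations equivalent if they differ by flips of switches.
Different switches use different labels, and a flip changes no creation
operator. Thus the sets of switches, the numbers $k_v$ and the weight $\lambda$
are constant on each class. By \eqref{flip}, the total weight of the members of a
class with given $J=(J_e)$ is a constant times
$$
W(J)=\prod_e\binom{n_e}{J_e}\vartheta^{J_e}\,.
$$
We regard a self-avoiding path $\gamma$ from $y$ to $x$ as a function on the
oriented edges, with values $0,\pm1$. Replacing $J$ by $J+\gamma$ adds $1_x-1_y$
to $q$.

{\it Step 2. A likely event.} For $\B\subset\Lambda$, consider the components of
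$\B$ with respect to steps of length at most $2$. Let $\B^{\pi\pi'}$ be the union
of those that come within distance $1$ of both $\pi$ and $\pi'$. The quantity
$$
\Xi(\B)=\mathsf E\Big[e^{2|\pi\cap\pi'|/m}\;11^{|\B^{\pi\pi'}|}\Big]
$$
is increasing in $\B$. In this step $C$ is an absolute constant. There are at
most $C^n$ sets of $n$ sites that are connected in the above sense and come
within distance $1$ of a given site $v$. If such a set also comes within distance
$1$ of $v'$, then $|v-v'|\le2n$. Summing over families of disjoint sets, we get
from \eqref{peierls}, for fixed $\pi,\pi'$,
$$
\EE\,11^{|\B_2^{\pi\pi'}|}\le\exp\Big(\sum_{v\in\pi,\,v'\in\pi'}\
\sum_{n\ge\max(1,|v-v'|/2)}(11C\eps)^n\Big)\,.
$$
For small $\eps$, Lemma~\ref{paths} gives $\EE\,\Xi(\B_2)\le2$.

If $\B_2$ is not passable, then either it has a cluster of at least $L/2$ sites,
or for some $n$ it has a cluster of $n$ sites within distance $n$ of $x$ or $y$.
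This has probability at most
$L^3(C\eps)^{L/2}+2\sum_{n\ge1}(2n+1)^3(C\eps)^n$. Call a configuration {\it
good} if $q=0$, $\B_2$ is passable and $\Xi(\B_2)\le16$. We fix $\eps_0$ so small
that
\begin{equation}\label{good}
\PP(\mathcal K\cap\{\text{good}\})\ge1/2\,.
\end{equation}

{\it Step 3. The second moment.} Fix a class. Let $W_{\rm good}$ be the sum of
$W(J)$ over the good $J$, and $W_\pm$ the sums over the $J$ with
$q=\pm(1_x-1_y)$. We claim that
\begin{equation}\label{second}
W_{\rm good}^2\le16\,W_+W_-\,.
\end{equation}
For good $J$ write $\gamma(\pi,J)=\gamma(\pi,\B_0(J))$, and set
$$
\Pi(J')=\mathsf E\sum_{J\ \rm good}W(J)\,1\{J+\gamma(\pi,J)=J'\}\,.
$$
Then $\sum_{J'}\Pi(J')=W_{\rm good}$. By Schwarz's inequality it suffices to
prove
\begin{equation}\label{pairs}
\sum_{J'}\frac{\Pi(J')^2}{W(J')}
=\mathsf E\sum_{(J^1,J^2)}\frac{W(J^1)W(J^2)}{W(J')}\le16\,W_-\,.
\end{equation}
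The middle sum runs over good pairs with $J^1+\gamma_1=J^2+\gamma_2=J'$, where
$\gamma_1=\gamma(\pi,J^1)$ and $\gamma_2=\gamma(\pi',J^2)$.

For such a pair let $J''=J'-\gamma_1-\gamma_2$. It has $q=1_y-1_x$. On an edge
used by at most one of the two paths, $(J^1_e,J^2_e)$ is a permutation of
$(J'_e,J''_e)$. On an edge used in opposite directions, $J'_e=J''_e$ is the mean
of $J^1_e$ and $J^2_e$, and binomial coefficients are log-concave. On an edge
used in the same direction, $J^1_e=J^2_e=j$ with $m\le j\le n_e-m$, and
$$
\binom{n_e}j^2\le e^{2/m}\binom{n_e}{j-1}\binom{n_e}{j+1}\,.
$$
Consequently
\begin{equation}\label{ratio}
W(J^1)W(J^2)\le e^{2|\gamma_1\cap\gamma_2|/m}\,W(J')W(J'')\,.
\end{equation}

Now fix $J''$, $\pi$ and $\pi'$, and put $\B=\B_1(J'')$. Since
$J^1=J''+\gamma_2$ and $J^2=J''+\gamma_1$, we have
$\B_0(J^i)\subset\B\subset\B_2(J^i)$ for $i=1,2$. In particular,
$\Xi(\B)\le16$ for every $J''$ that occurs. By Lemma~\ref{detour}, a common site
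of $\gamma_1$ and $\gamma_2$ lies in $\pi\cap\pi'$ or within distance $1$ of
$\B^{\pi\pi'}$. Hence
$$
|\gamma_1\cap\gamma_2|\le|\pi\cap\pi'|+27\,|\B^{\pi\pi'}|\,.
$$

It remains to count the pairs $(J^1,J^2)$ that give this $J''$. The path
$\gamma_1$ is determined by $\B_0(J^1)\cap\B^\pi$. The sets $\B_0(J^1)$ and
$\B_0(J'')$ differ only at sites of $\gamma_2$, and a site of $\gamma_2$ that
lies in $\B$ lies in $\B^{\pi'}$. Thus $\gamma_1$ is determined by the
intersection of $\B_0(J^1)$ with $\B^\pi\cap\B^{\pi'}\subset\B^{\pi\pi'}$. The
same holds for $\gamma_2$, so there are at most $4^{|\B^{\pi\pi'}|}$ pairs. As
$4e^{54/m}\le11$, Eq.~\eqref{ratio} bounds the left side of \eqref{pairs} by the
sum of $W(J'')\,\Xi(\B_1(J''))$ over the $J''$ that occur. This proves
\eqref{second}.

{\it Step 4. Conclusion.} We integrate the square root of \eqref{second} over the
classes contained in $\mathcal K$. Schwarz's inequality and \eqref{good} give
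$\sqrt{\PP_+(\mathcal K)\PP_-(\mathcal K)}\ge1/8$. This holds for all $x\ne y$.
Since $\mathcal G(x,x)\ge0$, Eq.~\eqref{gxy} yields
$\sum_{x,y}\mathcal G(x,y)\ge cM^2|\Lambda|^2$. Let $A=\sum_x\Phi_x$. The
function $\tau\mapsto\bra A^\dagger(\tau)A\ket$ is convex and
$\|[A,A^\dagger]\|\le N|\Lambda|$. Therefore
$$
\beta^{-2}\sum_{x,y}\mathcal G(x,y)\le\tfrac12\bra A^\dagger A+AA^\dagger\ket
\le N^2|\Lambda|^2\,\Omega+N|\Lambda|\,.
$$
As $\beta N=bM$, we obtain $\Omega\ge c/b^2-1/|\Lambda|$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{one}]
We are in case (B), where $\kappa=g^2$. We verify \eqref{hyp} with $R=1$. Choose
$\lfloor b/\delta\rfloor$ disjoint windows, and bases containing multiples of all
their functions $\varphi$ and $\psi$. Apply Lemma~\ref{insert} to
$E_z=\{s_z\ge M/10\}$, with $\mathcal D=\{z\}$ and the
$M\lfloor b/\delta\rfloor$ products $Y=Y'=c_{za}(\varphi)c^\dagger_{za}(\psi)$.
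All of them are usable. Each is determined by its annihilation label, so
$p=k_z+1$. Hence
$$
\eps\le\frac{10\,C_\delta}{g^2\lfloor b/\delta\rfloor}\,.
$$
The constants in Lemma~\ref{insert} do not depend on $b$. Choosing $\delta$ small
and then $b_0$ large, we make the events $E_z$ $(\eps_0/2)$-rare for all
$b\ge b_0$.

If $t_z<M$, more than $M/2$ orbitals at $z$ have no jumps. Given all jumps and
vertices, the orbitals without jumps are blocked independently with probability
$1/2$, because $\nu=0$. The events $\{t_z<M,\ s_z<M/10\}$ are therefore
$e^{-cM}$-rare. This proves \eqref{hyp}, and Proposition~\ref{crit} applies.
\end{proof}

\section{The Critical Temperature}\label{stc}

In this section $M=N$. Let $Z_R(V,g)$ be the partition function of \eqref{ham} on
the torus of side $R$. For a state $\rho$ of one species of mobile fermions on
this torus, let $\alpha(x,y)=\rho(c_{y\dn}c_{x\up})$. Let $S(\rho|\rho_0)$ be its
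entropy relative to the free Gibbs state.

\begin{Lemma}\label{mf}
The limit $F_R(V,g)=-\lim_{N\to\infty}(\beta N)^{-1}\ln[Z_R(V,g)/Z_R(0,0)]$
exists and equals the minimum over $\rho$ of
\begin{equation}\label{func}
\frac1\beta S(\rho|\rho_0)+2\sum_{x,y}V(x-y)|\alpha(x,y)|^2
-\sum_x\Psi\big(|\alpha(x,x)|^2\big)\,,
\end{equation}
where
$$
\Psi(s)=\frac2\beta\ln\frac{\cosh\big(\frac\beta2\sqrt{\nu^2+4g^2s}\big)}
{\cosh(\beta\nu/2)}\,.
$$
If $g>0$, there is a $c_1>0$ with $2c_1s\le\Psi(s)\le2U_\beta s-c_1s^2$ for
$0\le s\le1$.
\end{Lemma}

\begin{proof}
We use the following theorem \cite{FSV}. For
$H_N=\sum_fA_f+N^{-1}\sum_{f\ne f'}B_{ff'}$ on the $N$-fold tensor power of a
finite-dimensional space, the free energy divided by $N$ converges to
$\min_\rho\{\rho(A)+\rho\otimes\rho(B)-S(\rho)/\beta\}$. The Hamiltonian
\eqref{ham} has this form, up to terms bounded uniformly in $N$, if we group the
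$f$-th mobile species with the $f$-th localized orbitals. No signs arise, since
only even operators of each group occur.

By subadditivity of the entropy, it suffices to consider products of a state of
the mobile fermions and states of the single orbitals. The orbital at $x$ then
feels the pairing field $2g\alpha(x,x)$. Its partition function is
$4e^{-\beta\nu}\cosh^2(\frac\beta2\sqrt{\nu^2+4g^2|\alpha(x,x)|^2})$, which gives
\eqref{func}. The bounds follow from $\Psi(0)=0$, $\Psi'(0)=2U_\beta$, $\Psi'>0$
and $\Psi''<0$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{main}]
(iii) $\Rightarrow$ (ii): Choose a real, finitely supported $\chi$ in which
\eqref{lin} has negative expectation. Consider the translation invariant
quasi-free state with the Fermi-Dirac momentum distribution and
$\alpha(x,y)=s\chi(x-y)$, for small $s$. The second variation of the entropy is
computed for each momentum as in \cite{HHSS}. Divided by $R^3$, the expression
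\eqref{func} converges as $R\to\infty$ to
$2s^2\bra\chi,(K_{\beta,\mu}+V-U_\beta P_0)\chi\ket+O(s^4)$. Hence
$F_R(V,g)\le-cR^3$ for large $R$.

Next we show that a fixed fraction of this gain is lost when $g$ is set to zero.
Choose $c_2>0$ so small that $-c_1P_0-c_2V$ is attractive. Adding an attractive
potential to an attractive potential adds non-negative terms to the expansion in
Lemma~\ref{expansion}, and so increases the partition function. Using first
$\Psi(s)\ge2c_1s$, then this monotonicity, and then $S(\rho|\rho_0)\ge0$, we get
$$
F_R(V,g)\le F_R(V-c_1P_0,0)\le F_R\big((1+c_2)V,0\big)\le(1+c_2)F_R(V,0)\,.
$$
Thus $F_R(V,0)-F_R(V,g)\ge\frac{c_2}{1+c_2}|F_R(V,g)|$. There is therefore a
$c_3>0$ such that, for every large $R$ and all sufficiently large $N$,
$$
Z_R(V,0)\le e^{-c_3NR^3}Z_R(V,g)\,.
$$

Let the cubes $Q_x$, $x\in S$, be disjoint, and let $0<\theta<1$. The expectation
of $\prod_{x\in S}\prod_{v\in Q_x}\theta^{t_v}$ is a ratio of two partition
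functions, with $g$ replaced by $\theta g$ on these cubes in the numerator.
Replacing $\theta g$ by $0$ changes the Hamiltonian by at most $C\theta NR^3$ per
cube in norm. Disconnecting a cube from the rest and closing it up to a torus
changes either Hamiltonian by at most $CNR^2$. The partition function of the
exterior then cancels, and
$$
\PP\Big(\sum_{v\in Q_x}t_v<N\text{ for all }x\in S\Big)\le
\exp\Big(N|S|\big(\ln\theta^{-1}+C\theta R^3+CR^2-c_3R^3\big)\Big)\,.
$$
We choose $\theta$ small and then $R$ large, so that the right side is at most
$e^{-N|S|}$. This proves \eqref{hyp} for every $\eps_0>0$, and
Proposition~\ref{crit} gives (ii).

(ii) $\Rightarrow$ (i) is obvious.

(i) $\Rightarrow$ (iii): The operator \eqref{lin} is a finite rank perturbation
of $K_{\beta,\mu}\ge2/\beta$. If it has no negative eigenvalue, it is
non-negative. Its version on the torus of side $R$ is then bounded below by
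$-o(1)$ as $R\to\infty$. This follows from the Birman-Schwinger principle, since
the finitely many relevant matrix elements of the resolvent of $K_{\beta,\mu}$ are
convergent Riemann sums.

Let $\Gamma$ be the one-particle density matrix of $\rho$ for the modes
$(c_\up,c_\dn^\dagger)$, and $\Gamma_0$ that of $\rho_0$. Quasi-free states
maximize the entropy for given $\Gamma$. Together with the entropy inequality of
\cite[Lemma~1]{FHSS}, which is the second step below, this gives
\begin{align*}
S(\rho|\rho_0)&\ge\Tr\big[\Gamma(\ln\Gamma-\ln\Gamma_0)
+(1-\Gamma)(\ln(1-\Gamma)-\ln(1-\Gamma_0))\big]\\
&\ge\beta\Tr K_{\beta,\mu}(\Gamma-\Gamma_0)^2
\ge\beta\Tr K_{\beta,\mu}(\alpha\alpha^*+\alpha^*\alpha)\,.
\end{align*}
We apply the lower bound on \eqref{lin} to each variable of $\alpha$, with the
other one fixed, and use $\sum_{x,y}|\alpha(x,y)|^2\le R^3$. By the upper bound
on $\Psi$, \eqref{func} is at least $c_1\sum_x|\alpha(x,x)|^4-o(R^3)$. Hence, for
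$\eps>0$,
$$
F_R(V-\eps P_0,g)\ge-\eps^2R^3/c_1-o(R^3)\,.
$$
Schwarz's inequality, the Peierls-Bogoliubov inequality and
$Z_L(V,g)\ge Z_L(0,0)$ give
$$
2\eps\,\Omega\le\frac{2\eps}{N^2|\Lambda|}\sum_x\bra\Phi_x^\dagger\Phi_x\ket
\le\frac1{\beta N|\Lambda|}\ln\frac{Z_L(V-\eps P_0,g)}{Z_L(0,0)}\,.
$$
We cut $\Lambda$ into tori of side $R$, which changes the right side by at most
$C/R+CR/L$. Letting $L$, $N$ and $R$ tend to infinity, in this order, we find
$\limsup_N\limsup_L\Omega\le\eps/(2c_1)$. As $\eps$ is arbitrary, (i) fails.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{tc}]
We argue as in \cite{HHSS}. For $T>0$ the operator \eqref{lin} is norm continuous
in $(T,g)$, increasing in $T$ and decreasing in $g$. It is positive for large
$T$. This gives the existence and the monotonicity of $T_c(g)$. The function
$K_{\beta,\mu}$ is strictly increasing in $T$, uniformly in $p$. For $T>T_c(0)$
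the operator $K_{\beta,\mu}+V$ is therefore bounded below by a positive constant,
and \eqref{lin} is positive for small $g$. Hence $T_c(g)\to T_c(0)$.

Finally let $0<\mu<12$, and define $\chi$ by $\hat\chi=1/K_{\beta,\mu}$. Then
$\bra\chi,K_{\beta,\mu}\chi\ket=\chi(0)$, and this diverges as $T\to0$ because
$\xi$ vanishes on a surface. Moreover $\bra\chi,V\chi\ket\le0$, since
$\hat V\le0$ and $\hat\chi\ge0$. The expectation of \eqref{lin} in $\chi$ is at
most $\chi(0)-U_\beta\chi(0)^2$, which is negative for $g>0$ and small $T$.
\end{proof}

\appendix
\section{Physical Meaning of the Model}

The term containing $V$ in \eqref{ham} is the extension of a local pair potential
to $N$ species that underlies the $1/N$ expansion for cold Fermi gases
\cite{NS,VSR}. The two particles of a pair may change species, but both keep
their positions. The direct and exchange energies, which are dropped by hand in
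the usual derivation of the BCS functional, are smaller than the pairing energy
by a factor $1/N$. For $g=0$ and translation invariant quasi-free states,
\eqref{func} is the lattice version of the functional studied in \cite{HHSS}, up
to normalization and an additive constant.

The last term of \eqref{ham} is the interband pair transfer of two-band
superconductors \cite{SMW}, with a second band of zero width. It also resembles
the coupling to immobile molecules near a Feshbach resonance. A pair absorbed by
a localized orbital is emitted again at the same site, so this term is not a
Josephson coupling. In the proof it serves to make the times of absorption and
emission independent, which is what allows Lemma~\ref{eom} to act on one of the
two operators alone. An instantaneous interaction does not offer this freedom,
and this is why the case $g=0$ is not covered by our method.

\begin{thebibliography}{99}

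\bibitem{AMMSS} E. Abbe, L. Massouli\'e, A. Montanari, A. Sly, N. Srivastava,
{\it Group synchronization on grids}, Math. Stat. Learn. {\bf 1} (2018), 227--256.

\bibitem{BCS} J. Bardeen, L. Cooper, J. Schrieffer, {\it Theory of
superconductivity}, Phys. Rev. {\bf 108} (1957), 1175--1204.

\bibitem{BPP} I. Benjamini, R. Pemantle, Y. Peres, {\it Unpredictable paths and
percolation}, Ann. Probab. {\bf 26} (1998), 1198--1211; arXiv:math/9701227.

\bibitem{BP} J.-B. Bru, W. de Siqueira Pedra, {\it Effect of a locally repulsive
interaction on s-wave superconductors}, Rev. Math. Phys. {\bf 22} (2010), 233--303.

\bibitem{FG} S. Fabbri, L. Goller, {\it Chiral long-range order in three
Euclidean lattice Gross-Neveu models}, arXiv:2606.13075.

\bibitem{FSV} M. Fannes, H. Spohn, A. Verbeure, {\it Equilibrium states for mean
field models}, J. Math. Phys. {\bf 21} (1980), 355--358.

\bibitem{FHSS} R.L. Frank, C. Hainzl, R. Seiringer, J.P. Solovej, {\it
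Microscopic derivation of Ginzburg-Landau theory}, J. Amer. Math. Soc. {\bf 25}
(2012), 667--713.

\bibitem{GS} C. Garban, T. Spencer, {\it Continuous symmetry breaking along the
Nishimori line}, J. Math. Phys. {\bf 63} (2022), 093302.

\bibitem{GKY} Y. Goto, T. Koma, H. Yoshida, {\it Superconductivity and low energy
excitations in an attractive Hubbard model}, arXiv:2509.19780.

\bibitem{HHSS} C. Hainzl, E. Hamza, R. Seiringer, J.P. Solovej, {\it The BCS
functional for general pair interactions}, Commun. Math. Phys. {\bf 281} (2008),
349--367.

\bibitem{HP} C. Hainzl, R. Panza, {\it A simple derivation of the
zero-temperature BCS functional from the reduced BCS Hamiltonian},
arXiv:2609.04060.

\bibitem{HS} C. Hainzl, R. Seiringer, {\it The BCS functional of
superconductivity and its mathematical properties}, J. Math. Phys. {\bf 57}
(2016), 021101.

\bibitem{Koma} T. Koma, {\it Nambu-Goldstone modes for superconducting lattice
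fermions}, arXiv:2201.13135.

\bibitem{Lieb} E.H. Lieb, {\it Two theorems on the Hubbard model}, Phys. Rev.
Lett. {\bf 62} (1989), 1201--1204.

\bibitem{NS} P. Nikoli\'c, S. Sachdev, {\it Renormalization-group fixed points,
universal phase diagram, and $1/N$ expansion for quantum liquids with
interactions near the unitarity limit}, Phys. Rev. A {\bf 75} (2007), 033608.

\bibitem{OAI} OpenAI, {\it Ground-state condensation in the dilute hard-sphere
gas}, and {\it Bose--Einstein condensation at positive temperature in the dilute
hard-sphere gas}, preprints (2026), github.com/openai/math.

\bibitem{PS} Y. Peres, A. Sly, {\it Rigidity and tolerance for perturbed
lattices}, arXiv:1409.4490.

\bibitem{RSL} A.N. Rubtsov, V.V. Savkin, A.I. Lichtenstein, {\it Continuous-time
quantum Monte Carlo method for fermions}, Phys. Rev. B {\bf 72} (2005), 035122.

\bibitem{SQ} S.-Q. Shen, Z.-M. Qiu, {\it Exact demonstration of off-diagonal
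long-range order in the ground state of a Hubbard model}, Phys. Rev. Lett.
{\bf 71} (1993), 4238--4240.

\bibitem{SMW} H. Suhl, B.T. Matthias, L.R. Walker, {\it
Bardeen-Cooper-Schrieffer theory of superconductivity in the case of overlapping
bands}, Phys. Rev. Lett. {\bf 3} (1959), 552--554.

\bibitem{Timar} \'A. Tim\'ar, {\it Boundary-connectivity via graph theory},
Proc. Amer. Math. Soc. {\bf 141} (2013), 475--480.

\bibitem{VSR} M.Y. Veillette, D.E. Sheehy, L. Radzihovsky, {\it Large-$N$
expansion for unitary superfluid Fermi gases}, Phys. Rev. A {\bf 75} (2007),
043614.

\bibitem{Yang} C.N. Yang, {\it Concept of off-diagonal long-range order and the
quantum phases of liquid He and of superconductors}, Rev. Mod. Phys. {\bf 34}
(1962), 694--704.

\end{thebibliography}

\end{document}
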